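\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Almost stable matching in constant time on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matching markets in which agents communicate only with their potential partners. The network need not be two-sided, and preference lists can have arbitrary lengths. We give a randomized procedure that runs for $O(\varepsilon^{-7}\log(1/\varepsilon))$ rounds, whatever the size of the market, and ends in a half-matching at which a random pair of potential partners blocks with probability at most $\varepsilon$. It uses $O(\log(1/\varepsilon))$ bits of shared randomness. In two-sided markets, the outcome can be taken to be a matching. In roommates markets, insisting on a matching adds a bounded expected number of blocking pairs for each agent on a short odd cycle, and a loss of this kind is unavoidable.
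\end{abstract}

\section{Introduction}

This paper shows that approximate stability is a local property of matching markets. In any one-to-one market, two-sided or not, the agents can reach an outcome with an arbitrarily small fraction of blocking pairs in a number of communication rounds that depends on this fraction alone.

Exact stability is not local. A change in one preference list can alter the partners of agents arbitrarily far away. \citet{fkps} showed that this dependence disappears if a few blocking pairs are tolerated, provided that the market is two-sided and all preference lists have bounded length. In that case one can stop the deferred acceptance algorithm of \citet{gs} after a constant number of rounds. \citet{or} allowed lists of arbitrary length in two-sided markets, at the price of a number of rounds that is polylogarithmic in the number of agents. These results leave the question whether constant time is possible in general, that is, without a bound on the lists and without two sides.

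Each of the two assumptions plays a role in the existing arguments. With two sides, deferred acceptance is monotone, so that the amount of activity can be bounded. In a roommates market, stable matchings may fail to exist. Stable half-matchings always exist \citep{tan}, but the classical way to find one eliminates rotations, which can be as long as the market is large. With lists of comparable length, all agents contribute about equally to the number of blocking pairs. Otherwise, a disturbance that begins among many agents with short lists can end among a few agents who account for most pairs.

We answer the question affirmatively, for agents who can observe one common random number. The argument has two parts. For markets with short lists, we let agents make fractional offers and discount all offers slightly in every round. This turns a map that can oscillate into a contraction. Near its fixed point, almost all of the weight lies on pairs that form a graph with at most one cycle in each component, and such a graph can be rounded locally. We then transfer the result to arbitrary markets by sampling. An outcome that is stable against a suitable sample of boundedly many pairs per agent is almost stable against all pairs.

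Section 2 sets up the model. Section 3 states three lemmas and proves the main theorem. Section 4 contains examples that show which features of the theorem are necessary, and Section 5 discusses what remains open. The lemmas are proved in the appendix.

\paragraph{Related Literature}

The closest papers are the two mentioned above. For two-sided markets with lists of length at most $\Delta$, \citet{fkps} obtain a matching with at most $\varepsilon$ blocking pairs per matched pair in $O(\Delta^2/\varepsilon)$ rounds. \citet{or} measure blocking pairs against the number of acceptable pairs, as we do. For fixed $\varepsilon$ and $n$ agents, their algorithms take $O(\log^5 n)$ rounds deterministically and $O(\log^2 n)$ rounds with private randomness, and constantly many rounds if the lists are almost regular. We borrow from them the idea of cutting each list into a bounded number of blocks. \citet{kps} prove a polynomial lower bound on the number of rounds needed for exact stability with short messages. As far as we know, no constant-round guarantee was available for roommates markets, even with bounded lists.

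Stable half-matchings go back to the stable partitions of \citet{tan}. We use the formulation of \citet{af}. The map that we iterate is a fractional version of the fixed-point map of \citet{fleiner}. That order-preserving maps which conserve mass are nonexpansive in $\ell^1$ is an observation of \citet{ct}, and approximating a nonexpansive map by contractions is a classical device \citep{browder}. Our sampling lemma is the counting argument behind Occam's razor in learning theory \citep{behw}. The random grouping of list lengths is an instance of the shifting technique of \citet{hm}. We prove everything that we use from these sources.

\section{Model}

A \emph{market} consists of a finite simple graph $G=(V,E)$ without isolated vertices and, for each $v\in V$, a strict order $\succ_v$ on the set $E(v)$ of edges at $v$. The vertices are the agents and the edges are the mutually acceptable pairs. We write $n=|V|$, $m=|E|$, and $d(v)=|E(v)|$. The market is \emph{two-sided} if $G$ is bipartite.

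\begin{definition}
A \emph{fractional matching} is a vector $z\in[0,1]^E$ such that $z(v):=\sum_{e\in E(v)}z_e\le 1$ for all $v$. It is a \emph{half-matching} if its values lie in $\{0,\frac12,1\}$, and a \emph{matching} if they lie in $\{0,1\}$. An agent $v$ is \emph{saturated} if $z(v)=1$.
\end{definition}

\subsection{Stability}

\paragraph{Blocking pairs} A pair has no reason to deviate if one of its members is fully occupied with partners who are at least as good.

\begin{definition}
An edge $e\in E(v)$ is \emph{dominated at $v$} if $\sum_{f\succeq_v e}z_f=1$. An edge \emph{blocks} $z$ if it is dominated at neither endpoint. We write $\beta(z)$ for the number of edges that block $z$.
\end{definition}

For matchings, this is the usual notion. The ratio $\beta(z)/m$ is the probability that an acceptable pair drawn uniformly at random blocks. If an edge is dominated at $v$, then so is every edge that $v$ likes less. The edges not dominated at $v$ therefore form an initial segment of $v$'s list.

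\paragraph{Local procedures} Each agent initially knows their own list and a unique identifier of $O(\log n)$ bits. In each \emph{round}, every agent can send a message along each incident edge. At the end, every agent outputs the values of $z$ on their edges. Agents can use private randomness. We say explicitly when they also observe a shared random variable. All expectations are over this randomness; the market is arbitrary and fixed.

\section{Almost stability in arbitrary markets}

Throughout, $k\ge 8$ is an integer that measures the accuracy. We first treat markets with short lists. Lemma \ref{lem:nonexp} gives the contraction and Lemma \ref{lem:round} the rounding step. Lemma \ref{lem:sample} is used to pass from a sample to the whole market.

An \emph{offer vector} $y$ assigns to each agent $v$ and each $e\in E(v)$ a number $y_{v,e}\in[0,1]$, the amount of $e$ available to $v$. Agent $v$ goes down the list and accepts offers until one unit is reached. The amounts accepted and rejected are
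\[
c_{v,e}(y)=\min\Big\{y_{v,e},\Big(1-\sum_{f\succ_v e}y_{v,f}\Big)^+\Big\},
\qquad
r_{v,e}(y)=y_{v,e}-c_{v,e}(y).
\]
Whatever one endpoint does not reject is available to the other. That is, we define
\[
\Phi(y)_{u,e}=1-r_{v,e}(y)\qquad\text{for } e=uv .
\]
The map $\Phi$ sends offer vectors to offer vectors, and one application takes one round.

\begin{lemma}\label{lem:nonexp}
For all offer vectors $y$ and $y'$, we have $\|\Phi(y)-\Phi(y')\|_1\le\|y-y'\|_1$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $x$ be a fractional matching on a simple graph $F$. Suppose that each edge of $F$ is \emph{owned} by one of its endpoints and that each vertex owns at most one edge. In $O(k\log k)$ rounds, using private randomness, the vertices can compute a half-matching $z$ on $F$ such that
\begin{enumerate}
\item $z_e>0$ only if $x_e>0$;
\item the edges of value $\frac12$ form disjoint cycles of length at most $\lceil k\ln k\rceil$;
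\item $\E z_e\ge(1-2/k)\,x_e$ for each edge $e$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $S$ contain each element of a finite set independently with probability $p>0$. Let $\mathcal B$ be a family of subsets of this set with $\emptyset\in\mathcal B$. Then
\[
\E\max\{|B| : B\in\mathcal B,\ B\cap S=\emptyset\}\le\frac{\ln|\mathcal B|}{p}.
\]
\end{lemma}

The next proposition is our result for short lists. It separates two kinds of error. One is small for every single agent. The other is small only in total, but decays exponentially in the running time. This separation is what later allows us to give agents very different weights.

\begin{proposition}\label{prop:short}
Let $H$ be a market in which all lists have length at most $\Delta$, and let $t\ge1$. In $t+O(k\log k)$ rounds, using private randomness, the agents can compute a half-matching $z$ whose edges of value $\frac12$ form disjoint cycles of length at most $\lceil k\ln k\rceil$, and for which there are sets $Z_1,Z_2$ of agents with the following properties.
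\begin{enumerate}
\item Every edge that blocks $z$ has an endpoint in $Z_1\cup Z_2$.
\item If $H'$ is a union of components of $H$, then $|Z_1\cap V(H')|\le 4k\Delta\, e^{-t/(k\Delta)}\,|E(H')|$.
\item For every agent $v$, we have $\Prob(v\in Z_2)\le 16/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=1/(k\Delta)$. The agents start from $y^0=0$ and compute $y^{i+1}=(1-\eta)\Phi(y^i)$. Write $y=y^t$ and $c_{v,e}=c_{v,e}(y)$. The \emph{residual} of $e=uv$ is
\[
\rho_e=|y_{u,e}-\Phi(y)_{u,e}|+|y_{v,e}-\Phi(y)_{v,e}|.
\]
Call $e$ \emph{good} if $\rho_e\le3\eta$, and let $Z_1$ be the set of endpoints of edges that are not good.

The iteration runs separately on $H'$. By Lemma \ref{lem:nonexp}, the restriction of $y^{t+1}-y^t$ to $H'$ has $\ell^1$-norm at most $2(1-\eta)^t|E(H')|$. Each coordinate of $\Phi(y)$ is within $\eta$ of the same coordinate of $y^{t+1}$. So an edge that is not good contributes more than $\eta$ to this norm, and there are at most $2(1-\eta)^t|E(H')|/\eta$ such edges in $H'$. This proves the second property.

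We next describe the structure of $y$. For $e=uv$, we have
\begin{equation}\label{eq:res}
y_{u,e}-\Phi(y)_{u,e}=y_{u,e}+y_{v,e}-1-c_{v,e}.
\end{equation}
Subtracting the same identity with $u$ and $v$ exchanged gives $|c_{u,e}-c_{v,e}|\le\rho_e$. Let $x_e=\min\{c_{u,e},c_{v,e}\}$. Then $x$ is a fractional matching, and $x_e\ge c_{v,e}-3\eta$ if $e$ is good.

Call $v$ \emph{full} if $\sum_e y_{v,e}\ge1$. The \emph{cutoff} of a full agent is the first edge on their list at which the running total of offers reaches $1$. A full agent has $\sum_e c_{v,e}=1$, and $c_{v,e}=0$ for edges below the cutoff. If $e$ is strictly above the cutoff of $v$, or if $v$ is not full, then $c_{v,e}=y_{v,e}$. Call an edge \emph{sure} if it is strictly above the cutoff of each of its full endpoints. For a sure edge $e=uv$, the right side of \eqref{eq:res} is $y_{u,e}-1$, and likewise for $v$. So a good sure edge has $x_e\ge1-3\eta>\frac12$. Hence the good sure edges are pairwise disjoint, and any other edge $f$ that meets one of them has $x_f\le3\eta$.

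We now define $z$. Set $z_e=1$ on the good sure edges. Let $F$ consist of the good edges that are the cutoff of an endpoint and meet no good sure edge. Each edge of $F$ is owned by the endpoint whose cutoff it is, with identifiers deciding if it is the cutoff of both. On $F$, obtain $z$ by applying Lemma \ref{lem:round} to $x$. On all other edges, set $z_e=0$. Then $z$ is a half-matching, and $z_e>0$ implies $x_e>0$. In particular, a full agent uses no edge below their cutoff.

Let $Z_2$ be the set of full agents outside $Z_1$ who are not saturated by $z$. Consider an edge $e$ with no endpoint in $Z_1\cup Z_2$. It is good. If it is sure, then $z_e=1$. Otherwise, it lies at or below the cutoff of a full endpoint. That endpoint is saturated by edges at or above the cutoff, so $e$ is dominated there. This proves the first property.

For the third property, let $v\notin Z_1$ be full, so that all edges at $v$ are good. If one of them is sure, then $v$ is saturated. Suppose none is. An edge $e\in E(v)\setminus F$ then either meets a good sure edge or lies below the cutoff of an endpoint. In both cases $x_e\le3\eta$. Therefore,
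\[
\sum_{e\in E(v)\cap F}x_e\ \ge\ \sum_{e\in E(v)}c_{v,e}-6\eta\Delta\ =\ 1-\frac6k .
\]
By Lemma \ref{lem:round}, $\E z(v)\ge1-8/k$. An agent who is not saturated has $z(v)\le\frac12$, so this happens with probability at most $16/k$.
\end{proof}

We can now state the main result. Let $n_k$ be the number of agents who lie on an odd cycle of $G$ of length at most $k$.

\begin{theorem}\label{thm:main}
For every $k\ge8$, there is a procedure that runs for $O(k^7\log k)$ rounds on any market and computes a half-matching $z$ and a matching $M$ with
\[
\E\beta(z)\le\frac{81\,m}{k},
\qquad
\E\beta(M)\le\frac{83\,m}{k}+(2k^4)^k\,n_k .
\]
Apart from private randomness, it uses one shared random variable, uniform on $\{0,\dots,k-1\}$. Its messages have $O(\log n)+k^{O(1)}$ bits.
\end{theorem}

\begin{proof}
Let $R=k^2$ and $s_v=\lceil d(v)/k\rceil$. Note that $s_v-1<d(v)/k$. An edge $uv$ is a \emph{downward edge of $u$} if $d(u)>R\,d(v)$. An edge that is downward for neither endpoint is \emph{flat}. In a constant number of rounds, the agents build a market $H$ with short lists. The three random steps of the construction are independent of each other.

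\medskip\noindent\emph{Reserves.} Each agent $u$ with at least $s_u$ downward edges picks one of their best $s_u$ downward edges uniformly at random. We call it the \emph{reserve} of $u$, and say that $u$ \emph{claims} its other endpoint. A given neighbor claims $v$ with probability at most $k/(R\,d(v))=1/(k\,d(v))$. So $v$ is claimed with probability at most $1/k$. By the same estimate, the probability that the agent claimed by $u$ is also claimed by someone else is at most $1/k$.

\medskip\noindent\emph{Bands.} Let $\sigma$ be the shared random variable. The \emph{band} of $v$ is
\[
\big\lfloor(\lfloor\log_R d(v)\rfloor+\sigma)/k\big\rfloor .
\]
List lengths within a band differ by a factor of at most $R^k$. The values of $\lfloor\log_R d\rfloor$ at the ends of a flat edge differ by at most one. So a flat edge joins different bands with probability at most $1/k$.

\medskip\noindent\emph{Sampling.} A flat edge $e=uv$ has \emph{scale} $j$ if $2^j\le\min\{d(u),d(v)\}<2^{j+1}$. It is put into the sample $S$ independently with probability $p_e=\min\{1,k^2/2^j\}$. Thus,
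\begin{equation}\label{eq:p}
p_e\le\frac{2k^2}{\min\{d(u),d(v)\}},
\qquad\text{and hence}\qquad
\sum_{e\in E(v)\text{ flat}}p_e\le2k^2R=2k^4 .
\end{equation}
By Markov's inequality, $v$ has more than $2k^5$ sampled edges with probability at most $1/k$.

\medskip
Let $W$ be the set of agents who are not claimed, who have at most $2k^5$ sampled edges, and whose claim, if they make one, is the only claim on its target. Then $\Prob(v\notin W)\le3/k$. The edges of $H$ are the sampled edges that join two members of $W$ in the same band, together with the reserves of the members of $W$. Preferences are inherited from $G$. The agent claimed by $u\in W$ lies outside $W$ and has only one edge in $H$. We call this agent the \emph{leaf} of $u$. Lists in $H$ have length at most $\Delta=2k^5+1$.

The agents apply Proposition \ref{prop:short} to $H$, with
\[
t=\big\lceil k\Delta\ln(4k^2\Delta^2R^k)\big\rceil=O(k^7\log k),
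\]
and extend the resulting $z$ by zero to the rest of $G$. All offers are integer multiples of $(k\Delta)^{-t}$. The only other data that are sent are list lengths, identifiers, signals of constant size, and the edge weights used in the proof of Lemma \ref{lem:round}. This gives the bound on messages.

We bound $\beta(z)$ by sorting the blocking edges into four groups. Let $U$ consist of the agents outside $W$ and of those $u\in W$ for whom $u$ or the leaf of $u$ lies in $Z_1\cup Z_2$.

\medskip\noindent\emph{Edges that meet $U$.} Let $W_b$ be the set of members of $W$ in band $b$. Together with their leaves, they span a union of components of $H$ with at most $\Delta|W_b|$ edges. By the choice of $t$, at most
\[
4k\Delta^2e^{-t/(k\Delta)}|W_b|\le\frac{|W_b|}{kR^k}
\]
of them belong to $U$ because of $Z_1$. Their list lengths therefore sum to at most $\frac1k\sum_{v\in W_b}d(v)$. Conditionally on $H$, an agent belongs to $U$ because of $Z_2$ with probability at most $32/k$. Altogether,
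\[
\E\sum_{v\in U}d(v)\le\frac{3+1+32}{k}\cdot2m=\frac{72\,m}{k}.
\]

\medskip\noindent\emph{Downward edges of agents $u\notin U$.} If $u$ has no reserve, then $u$ has at most $s_u-1$ downward edges. If $u$ has a reserve $e$, then $e$ does not block. It is dominated at $u$ or at the leaf. In the second case $z_e=1$, so it is dominated at $u$ as well. A blocking downward edge of $u$ must thus be better than $e$, and there are at most $s_u-1$ of these. This group contains at most $\sum_u d(u)/k=2m/k$ edges.

\medskip\noindent\emph{Flat edges between different bands.} Their expected number is at most $m/k$.

\medskip\noindent\emph{Flat edges within a band that do not meet $U$.} For $q\in\{0,\dots,k\}^V$, let $I_v(q)$ be the set of the best $q_vs_v$ edges of $v$, or all of $E(v)$ if there are fewer. Let $B_j(q)$ be the set of flat edges $uv$ of scale $j$ that lie within a band and belong to $I_u(q)\cap I_v(q)$. Once $\sigma$ is given, the family $\mathcal B_j$ of all sets $B_j(q)$ is fixed. It contains $\emptyset$ and has at most $(k+1)^{N_j}$ members, where $N_j=|\{v: d(v)\ge2^j\}|$.

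Let $a_v$ be the number of edges at $v$ that are not dominated at $v$. Define $q^*_v=\lfloor a_v/s_v\rfloor$ for $v\notin U$, and $q^*_v=0$ for $v\in U$. For $v\notin U$, the edges not dominated at $v$ are those in $I_v(q^*)$ and at most $s_v-1$ others. So all but $2m/k$ of the blocking edges in this group lie in $\bigcup_jB_j(q^*)$.

No edge of $B_j(q^*)$ is sampled. Indeed, such an edge would be an edge of $H$ that blocks $z$ and has no endpoint in $Z_1\cup Z_2$. If $2^j\le k^2$, all flat edges of scale $j$ are sampled, and $B_j(q^*)$ is empty. Otherwise, Lemma \ref{lem:sample}, applied conditionally on $\sigma$, gives
\[
\E|B_j(q^*)|\le\frac{2^jN_j\ln(k+1)}{k^2}\le\frac{2^jN_j}{k}.
\]
Since $\sum_j2^jN_j\le2\sum_vd(v)=4m$, this group contains at most $6m/k$ blocking edges in expectation.

\medskip
Adding the four bounds gives $\E\beta(z)\le81m/k$.

It remains to construct $M$. Keep the edges with $z_e=1$. On each even cycle of edges of value $\frac12$, take every second edge. On each odd one, \emph{omit} an agent with the smallest value of $d$ and match the others along the cycle. This takes $O(k\log k)$ rounds. A saturated agent $v$ who is not omitted is matched along an edge used by $z$, so every edge dominated at $v$ remains dominated at $v$. Hence,
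\[
\beta(M)\le\beta(z)+\sum_{v\text{ omitted}}d(v).
\]
The cycles are disjoint, so those of length greater than $k$ contribute at most $2m/k$ to the sum.

Suppose that $v$ is omitted from a cycle of length $\ell\le k$. Then $v$ is counted by $n_k$. Leaves lie on no cycle of $H$, so the cycle consists of sampled flat edges, and $v$ has the shortest list on it. By \eqref{eq:p}, the expected number of sampled paths with $\ell-1$ edges that start at $v$ is at most $(2k^4)^{\ell-1}$. The edge that closes such a path to a cycle on which $v$ has the shortest list is sampled, independently, with probability at most $2k^2/d(v)$. So the expected contribution of $v$ from cycles of length at most $k$ is at most
\[
d(v)\sum_{\ell\le k}(2k^4)^{\ell-1}\,\frac{2k^2}{d(v)}\le(2k^4)^k .
\]
This proves the bound on $\E\beta(M)$.
\end{proof}

Taking $k$ of order $1/\varepsilon$ gives the following.

\begin{corollary}\label{cor:main}
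For every $\varepsilon\in(0,\frac12)$, there is a constant $D_\varepsilon$ such that $O(\varepsilon^{-7}\log(1/\varepsilon))$ rounds suffice to compute
\begin{itemize}
\item[-] a half-matching with at most $\varepsilon m$ blocking pairs in expectation, in every market;
\item[-] a matching with at most $\varepsilon m$ blocking pairs in expectation, in every two-sided market and in every market whose average list length is at least $D_\varepsilon$.
\end{itemize}
\end{corollary}

Shared randomness is used only to form the bands. It can be dispensed with if the running time may depend mildly on the longest list.

\begin{corollary}\label{cor:private}
If the agents know a bound $\bar d$ on the lengths of all lists, then the guarantees of Theorem \ref{thm:main} can be obtained with private randomness alone in $O(k^6\log(k\bar d))$ rounds.
\end{corollary}

\begin{proof}
Put all agents into one band, and replace $R^k$ by $\bar d$ in the definition of $t$ and in the estimate for $Z_1$. The rest of the proof is unchanged.
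\end{proof}

\section{Illustrative Examples}

We give two examples. The first shows the effect of discounting and the need for the term $n_k$. The second shows that the running time cannot be less than of order $1/\varepsilon$.

\paragraph{Triangles:} Let three agents sit on a circle, each preferring the clockwise neighbor. The first choice of each agent is the second choice of the other endpoint. In a symmetric offer vector, write $(a,b)$ for the offers that an agent holds on their first and second choice. Then
\[
\Phi(a,b)=\big(1-(a+b-1)^+,\,1\big).
\]
Starting from $(0,0)$, the undiscounted iteration alternates forever between $(1,1)$ and $(0,1)$. The discounted iteration converges to
\[
a=\frac{1-\eta^2}{2-\eta},\qquad b=1-\eta .
\]
As $\eta\to0$, the accepted amounts tend to $\frac12$ on every edge, which is the stable half-matching.

Every matching leaves some agent single, and this agent blocks with the neighbor who ranks them first. In a disjoint union of such triangles, every matching therefore has at least $m/3=n_k/3$ blocking pairs. So the bound on $\beta(M)$ must contain a term that is linear in $n_k$.

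\paragraph{A long even cycle:} Let an even number $n$ of agents sit on a circle, again preferring the clockwise neighbor. This market is two-sided and has a stable matching. As before, each single agent gives rise to a distinct blocking pair.

Consider a procedure that computes a matching in $T$ rounds. Assign the identifiers $1,\dots,n$ by a uniformly random permutation. Let $X_i$ indicate that agent $i$ is matched to agent $i+1$, and let $\ell=2T+1$. The variables $X_i$ and $X_{i+\ell}$ are determined by disjoint sets of agents. Given any shared randomness, they are therefore independent and identically distributed, up to an error in total variation that vanishes as $n\to\infty$. So they are equal with probability at least $\frac12-o(1)$.

If the agents $i+1,\dots,i+\ell$ are all matched, the indicators alternate, and $X_i\ne X_{i+\ell}$ because $\ell$ is odd. Hence each agent is single with probability at least $(\frac12-o(1))/\ell$. For some assignment of identifiers, the expected fraction of blocking pairs is at least this large. A guarantee of $\varepsilon m$ thus requires $T=\Omega(1/\varepsilon)$.

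\section{Discussion}

We have shown that every one-to-one market has an almost stable outcome in which each agent's assignment depends only on the agents within a bounded distance and on one common random number. Neither two sides nor a bound on the lists is needed. For matchings in two-sided markets, the optimal number of rounds is polynomial in $1/\varepsilon$, with an exponent between $1$ and $7$ up to a logarithmic factor.

Our argument leaves two questions open. First, we do not know whether a constant number of rounds can be achieved with private randomness alone. Corollary \ref{cor:private} only reduces the dependence to the logarithm of the longest list. Second, the coefficient of $n_k$ in Theorem \ref{thm:main} is exponential in $k$, while the triangles only force a constant.

Lemma \ref{lem:nonexp} uses only two properties of choice: rejections grow with offers, and so does the total amount accepted. These are fractional forms of substitutability and of the law of aggregate demand. The first part of the argument may therefore be useful in many-to-many markets as well, although the rounding and sampling steps would have to be adapted.

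\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:nonexp}]
We have
\[
r_{v,e}(y)=\Big(y_{v,e}-\Big(1-\sum_{f\succ_ve}y_{v,f}\Big)^+\Big)^+ ,
\]
which is nondecreasing in every coordinate of $y$. Agent $v$ accepts a total of $\min\{1,\sum_ey_{v,e}\}$, and so rejects a total of $(\sum_ey_{v,e}-1)^+$. If $y\le y'$ coordinatewise, it follows that
\[
\|\Phi(y)-\Phi(y')\|_1
=\sum_v\bigg[\Big(\sum_ey'_{v,e}-1\Big)^+-\Big(\sum_ey_{v,e}-1\Big)^+\bigg]
\le\|y-y'\|_1 .
\]
For general $y$ and $y'$, compare both with their coordinatewise minimum $w$, and use $\|y-w\|_1+\|y'-w\|_1=\|y-y'\|_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Direct each edge away from its owner. The \emph{orbit} of a vertex is the set of vertices that can be reached from it, including itself. Let $D=\lceil k\ln k\rceil$. First, each owner deletes their edge independently with probability $1/k$. Second, each owner whose orbit still has more than $D$ vertices deletes their edge as well. The second event requires $D$ particular edges to survive the first step. So each edge is deleted with probability at most $1/k+(1-1/k)^D\le2/k$.

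If an edge survives both steps, then every vertex in the orbit of its owner had an orbit of size at most $D$ after the first step. This orbit is therefore not affected by the second step. Each remaining component is thus a tree directed toward a root, or a directed cycle of length between $3$ and $D$ with such trees attached. The trees have depth less than $D$. We set $z_e=0$ on the deleted edges, and round the others so that $\E z_e=x_e$ conditionally on the deletions.

On a tree, we work outward from the root by the following \emph{tree rule}. Let $v$ be a vertex whose own edge $f$ has already received a value in $\{0,1\}$. If $v$ owns no edge, read $x_f=z_f=0$. If $z_f=1$, all edges directed into $v$ get the value $0$. If $z_f=0$, then $v$ gives the value $1$ to at most one of them, choosing $g$ with probability $x_g/(1-x_f)$, and gives $0$ to the others. These probabilities sum to at most $1$ because $x$ is a fractional matching. If $\Prob(z_f=1)=x_f$, then $\Prob(z_g=1)=x_g$.

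Now consider a cycle $C$, and let $\lambda=2\min_{e\in C}x_e$. Then $\lambda\le1$, because two edges of $C$ meet at each of its vertices. The vertex of $C$ with the smallest identifier tosses a coin. With probability $\lambda$, the edges of $C$ get the value $\frac12$, and all other edges that meet $C$ get $0$. With probability $1-\lambda$, we define
\[
x'_e=\frac{x_e-\lambda/2}{1-\lambda}\quad\text{for } e\in C,
\qquad
x'_e=\frac{x_e}{1-\lambda}\quad\text{for the other edges that meet } C .
\]
The $x'$-weight at each vertex of $C$ is at most $1$, and some edge of $C$ has $x'$-weight $0$. We give this edge the value $0$, regard its owner as a root, and apply the tree rule with the weights $x'$ at the vertices of $C$.

Averaging over the coin, an edge $e\in C$ has $\E z_e=\lambda/2+(1-\lambda)x'_e=x_e$. Any other edge $e$ that meets $C$ takes a value in $\{0,1\}$, and equals $1$ with probability $x_e$. The attached trees can therefore be completed by the tree rule with the original weights. By construction, $z$ is a half-matching with the three stated properties.

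In $D$ rounds, each vertex learns the identifiers and edge weights along the first $D$ steps of its orbit, one step per round. This is enough to carry out the second deletion, to detect the cycles, and to compute $\lambda$. The rounding takes $O(D)$ further rounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Let $X$ be the maximum in the statement. Then
\[
e^{pX}\le\sum_{B\in\mathcal B}e^{p|B|}\,\mathbf 1\{B\cap S=\emptyset\}.
\]
Each term has expectation $e^{p|B|}(1-p)^{|B|}\le1$. By Jensen's inequality, $e^{p\E X}\le|\mathcal B|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aharoni and Fleiner(2003)]{af}
Aharoni, R. and T. Fleiner (2003). On a lemma of Scarf. \emph{Journal of Combinatorial Theory, Series B} 87, 72--80.

\bibitem[Blumer et~al.(1987)]{behw}
Blumer, A., A. Ehrenfeucht, D. Haussler, and M. K. Warmuth (1987). Occam's razor. \emph{Information Processing Letters} 24, 377--380.

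\bibitem[Browder(1967)]{browder}
Browder, F. E. (1967). Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces. \emph{Archive for Rational Mechanics and Analysis} 24, 82--90.

\bibitem[Crandall and Tartar(1980)]{ct}
Crandall, M. G. and L. Tartar (1980). Some relations between nonexpansive and order preserving mappings. \emph{Proceedings of the American Mathematical Society} 78, 385--390.

\bibitem[Fleiner(2003)]{fleiner}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Flor\'een et~al.(2010)]{fkps}
Flor\'een, P., P. Kaski, V. Polishchuk, and J. Suomela (2010). Almost stable matchings by truncating the Gale--Shapley algorithm. \emph{Algorithmica} 58, 102--118.

\bibitem[Gale and Shapley(1962)]{gs}
Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

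\bibitem[Hochbaum and Maass(1985)]{hm}
Hochbaum, D. S. and W. Maass (1985). Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM} 32, 130--136.

\bibitem[Kipnis and Patt-Shamir(2009)]{kps}
Kipnis, A. and B. Patt-Shamir (2009). A note on distributed stable matching. In \emph{Proceedings of the IEEE International Conference on Distributed Computing Systems}.

\bibitem[Ostrovsky and Rosenbaum(2015)]{or}
Ostrovsky, R. and W. Rosenbaum (2015). Fast distributed almost stable matchings. In \emph{Proceedings of the ACM Symposium on Principles of Distributed Computing}.

\bibitem[Tan(1991)]{tan}
Tan, J. J. M. (1991). A necessary and sufficient condition for the existence of a complete stable matching. \emph{Journal of Algorithms} 12, 154--178.

\end{thebibliography}

\end{document}
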